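\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A UNIVERSAL CONCENTRATION LAW FOR COLLAPSE IN THE ATTRACTIVE GROSS-PITAEVSKII EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every collapse of a three-dimensional attractive condensate, in any harmonic trap and without any symmetry, leaves at the collapse time $t_*$ arbitrarily small balls that contain at least $c\,l/|a_s|$ atoms. Here $l$ is the radius of the ball, $a_s$ is the scattering length, and $c>0$ is a numerical constant. The power of $l$ is exact whenever the collapse proceeds at the self-similar rate. We also bound the number of atoms that fall into a point in terms of the collapse rate. This number vanishes if the kinetic energy is $o((t_*-t)^{-6/5})$.
\end{abstract}

\maketitle

The mean-field dynamics of a trapped Bose gas with a negative scattering length $a_s$ is governed by the Gross-Pitaevskii (GP) equation
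\begin{equation}
i\hbar\Psi_t=-\frac{\hbar^2}{2m_a}\Delta\Psi+V\Psi-\frac{4\pi\hbar^2|a_s|}{m_a}|\Psi|^2\Psi ,
\label{GP}
\end{equation}
in which $m_a$ is the atomic mass, $\int|\Psi|^2=N$ is the number of atoms, and $V=\frac{m_a}{2}\sum_{i=1}^3\omega_i^2x_i^2$ with arbitrary $\omega_i\ge0$. Solutions can collapse at a finite time $t_*$. We ask how many atoms take part.

Rybin, Varzugin and Timonen~\cite{rvt} defined the collapsing number $N_e$ by counting the fluid trajectories that end at the singular point. With a Gaussian trial function in a spherical trap they found an almost universal value $N_e\simeq0.7N$. Zakharov and Kuznetsov~\cite{zk} had described two regimes. In a strong, quasiclassical collapse a finite number of particles reaches the singularity. In a weak, self-similar collapse none does, and a density $\propto|x|^{-2}$ is left behind. Later work on condensates supports the weak regime~\cite{berge,eigen}.

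Without the trap, several scenarios have been constructed rigorously. These are a self-similar solution of infinite norm~\cite{ds}, a contracting sphere with $N_e=N$~\cite{sphere}, and collapse on a circle~\cite{circle}. Much less is known about an arbitrary collapse. For spherically symmetric solutions, Merle and Rapha\"el~\cite{mr} proved that the $L^3$ norm diverges, and Holmer and Roudenko~\cite{hr} proved that it concentrates in windows that shrink as $t\to t_*$. The proof in~\cite{mr} uses a lower bound on $l^{-1}\int_{|x|\sim l}|\Psi|^2$ at times before $t_*$, and is the closest antecedent of our main result. In two dimensions every collapse gathers a fixed minimal number of particles~\cite{twod}. We know of no general counterpart of this fact in three dimensions, where the number in the shrinking core may tend to zero and so leave no trace at $t_*$.

In this Letter we prove such a counterpart. What is universal is a lower bound on the number of atoms per unit radius. Set $\hbar=m_a=1$, $\psi=\sqrt{4\pi|a_s|}\,\Psi$ and $\rho=|\psi|^2$, so that
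\begin{equation}
i\psi_t=-\tfrac12\Delta\psi+V\psi-\rho\psi .
\label{NLS}
\end{equation}
A region of `mass' $\int\rho=\mu$ then holds $\mu/4\pi|a_s|$ atoms. Consider any solution for which $\psi$, $\nabla\psi$ and $x\psi$ are continuous in $L^2$ on a maximal interval $[0,t_*)$ with $t_*<\infty$. We establish three statements.

\medskip\noindent
(A) {\it As $t\to t_*$ the density converges weakly to a measure $\mu_*$ of the same total mass. There is an absolute constant $\epsilon>0$ such that, for every sufficiently small $r$, some ball $B(x,l)$ satisfies
\begin{equation}
\mu_*(B(x,l))>\epsilon\,l,\qquad r\le l\le 2A\sqrt r .
\label{main}
\end{equation}
Only $A$ and the required smallness of $r$ depend on the solution and the trap.}

\medskip\noindent
(B) {\it Let $\mu_j$ be the point masses of $\mu_*$, and let $L(t)=\int_t^{t_*}\|\nabla\psi\|_2\,dt'$. Then
\begin{equation}
\kappa\sum_j\mu_j^{7/5}\le\liminf_{t\to t_*}\frac{L(t)^2}{(t_*-t)^{4/5}},\qquad
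\kappa=\frac37\Big(\frac{125}{8\pi}\Big)^{2/5}\approx0.814 .
\label{atoms}
\end{equation}
In particular there are no point masses if $\|\nabla\psi\|_2=o((t_*-t)^{-3/5})$.}

\medskip\noindent
(C) {\it If $\|\nabla\psi\|_2=O((t_*-t)^{-\gamma})$ with $\frac14\le\gamma<\frac35$, then as $l\to0$}
\begin{equation}
\sup_x\mu_*(B(x,l))=O\big(l^{(3-5\gamma)/(2-\gamma)}\big).
\label{upper}
\end{equation}

Whenever the trajectories of~\cite{rvt} converge, $\mu_*$ is the distribution of their end points. The $N_e$ of that work is then the point mass at the singular point divided by $4\pi|a_s|$. At the self-similar rate $\gamma=\frac14$, statements (A) and (C) give $0<\limsup_{l\to0}\sup_x\mu_*(B(x,l))/l<\infty$ and $N_e=0$.

Our proof of (A) uses a one-dimensional virial weight due to Yang~\cite{yang,liuyang}, who introduced it to prove blow-up without symmetry or finite variance. His weight acts on the whole cloud at once. The new steps here are a version confined to a small cell, with errors quadratic in the mass of the cell, and a choice of cells adapted to the kinetic energy. If $\mu_*$ were dilute at all small scales, the resulting virial inequality would bound the time-averaged kinetic energy by a small multiple of itself, up to terms too small to allow a collapse.

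We begin with some standard facts. Below, $C$ denotes absolute constants, and $C_\psi$ constants that depend on the solution and the trap. The mass $M=\int\rho$ and the energy $E=\int(\frac12|\nabla\psi|^2-\frac12\rho^2+V\rho)$ are conserved. The local theory~\cite{local} gives, from any time $t$, a lifespan of at least
\begin{equation}
C_\psi^{-1}\min\{1,(\|\psi(t)\|_{H^1}+\|x\psi(t)\|_2)^{-4}\}.
\label{life}
\end{equation}
(In the Strichartz contraction on an interval of length $\tau$, one bounds $\rho\,P\psi$, for $P=1,x,\nabla$, in $L^{4/3}_tL^{3/2}_x$ by $\tau^{1/2}\|\psi\|^2_{L^\infty_tL^6_x}\|P\psi\|_{L^4_tL^3_x}$.) For a real weight $a(x)$ the virial identities are
\begin{align}
\frac{d}{dt}\int a\rho&=\int\nabla a\cdot{\rm Im}(\bar\psi\nabla\psi),\nonumber\\
\frac{d^2}{dt^2}\int a\rho&={\cal F}[a]\equiv\int\Big[\sum_{j,k}\partial_j\partial_ka\,{\rm Re}(\partial_j\psi\,\partial_k\bar\psi)-\tfrac12\rho^2\Delta a+\tfrac14\nabla\Delta a\cdot\nabla\rho-\rho\nabla a\cdot\nabla V\Big].
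\label{virial}
\end{align}
Since $V\ge0$, conservation of energy implies
\begin{equation}
\int\big(\tfrac32\rho^2-|\nabla\psi|^2\big)\ge\tfrac14\int\big(|\nabla\psi|^2+\rho^2\big)-\tfrac52E .
\label{gain}
\end{equation}
Put $q=|\nabla\psi|^2+\rho^2+\rho|\nabla V|^2$. Take $a=|x|^2/2$ in Eq.~(\ref{virial}), use Eq.~(\ref{gain}), and integrate twice in time. This gives the first two of the bounds
\begin{equation}
\int|x|^2\rho\le C_\psi,\qquad \int_0^{t_*}\!(t_*-t)\int q\,dx\,dt<\infty,\qquad \|\nabla\psi(t)\|_2^2\ge\frac{1}{C_\psi\sqrt{t_*-t}} .
\label{basic}
\end{equation}
The third holds near $t_*$, by the first and Eq.~(\ref{life}).

For smooth compactly supported $a$, the quantity $|{\cal F}[a]|$ is at most a multiple of $M+\int q$. By Eq.~(\ref{basic}) and Fubini's theorem, $\frac{d}{dt}\int a\rho$ is then integrable up to $t_*$, so $\int a\rho$ has a limit. The bound on the second moment prevents escape to infinity. Thus $\mu_*$ exists and has mass $M$. We write $\rho(t_*)=\mu_*$.

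The first step towards Eq.~(\ref{main}) is to limit the transport of mass. On the window $J=[t_*-\tau,t_*]$ define
\begin{equation}
G(t)=\min\{t-t_*+\tau,\;t_*-t\},\qquad \Theta(U)=\int_JG(t)\int_Uq\,dx\,dt .
\end{equation}
The total $\Theta=\Theta(\mathbb R^3)$ is finite, is continuous in $\tau$, and tends to zero with $\tau$. We claim that for a ball $B$ of radius $l$ with $\sqrt\tau\le l\le1$, and for any $t'\in J$,
\begin{equation}
\sup_{t\in J}\int_B\rho(t)\le2\int_{2B}\rho(t')+Cl^{-2}\,\Theta(2B).
\label{transport}
\end{equation}
The rescaling $\psi\to l\psi(x_0+lx,l^2t)$, $V\to l^2V(x_0+lx)$ preserves Eq.~(\ref{NLS}). For $l\le1$ the new $q$ is at most $l^4$ times the old one. We may therefore take $l=1$ and $\tau\le1$.

Let $\xi$ be a cutoff equal to one on $B$ and supported in $2B$, and put $\chi=\xi^6$. Then $|\nabla\chi|+|\nabla\Delta\chi|\le C\sqrt\chi$. Write $y=\int\chi\rho$, $Y=\sup_Jy$ and $k=\int_{2B}q$. By Eq.~(\ref{virial}),
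\[
|\dot y|\le C\sqrt{Yk},\qquad|\ddot y|\le Ck+C\sqrt{Yk}.
\]
There is a time $t_0$ in the middle third of $J$ with $\tau^2k(t_0)\le9\Theta(2B)$. For $t\in J$ and $s$ between $t_0$ and $t$ we have $|t-s|\le2G(s)$. Taylor's formula at $t_0$ thus gives
\[
|y(t)-y(t_0)|\le C\sqrt{Y\Theta(2B)}+C\Theta(2B).
\]
Hence $Y\le2y(t')+C\Theta(2B)$, which proves Eq.~(\ref{transport}).

The second step is the one-dimensional weight. Up to the boundary conditions it is that of~\cite{yang,liuyang}, and we derive its properties for completeness. Fix $0<\lambda_0<\lambda_1\le1$. Let $n(s)\ge0$ be supported in $[-1,1]$, with $\sqrt n\in H^1$ and $\nu=\int n\le\lambda_0/2$. For $\lambda_0\le\lambda\le\lambda_1$ set
\begin{equation}
Z_\lambda[n]=\max\Big\{\int_{-2}^2\big(bn-\tfrac\lambda2b'^2\big)ds:\ b\in H^1_0(-2,2),\ b''\ge-1\Big\}.
\label{Z}
\end{equation}
Since $b=0$ is admissible and $\sup|b|\le\|b'\|_2$, we have $0\le Z_\lambda\le\nu^2/2\lambda$.

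To find the maximizer, solve $-w''=n$ with $w(\pm2)=0$. Let $\phi$ be the convex envelope on $[-2,2]$ of $f=s^2/2+w/\lambda$, and put $b_\lambda=\phi-s^2/2$. The envelope is affine between contact points and tangent to $f$ at the interior ones. Hence $\phi'$ is Lipschitz, and almost everywhere $\phi''=1-n/\lambda$ on the contact set and $\phi''=0$ off it. The first variation of the concave functional in Eq.~(\ref{Z}), from $b_\lambda$ towards any admissible $b$, is $-\lambda\int(f-\phi)(1+b'')\le0$. So $b_\lambda$ is the maximizer. It is concave and lies between $0$ and $w/\lambda$, whence $|b_\lambda'|\le\nu/\lambda$.

Let $h(s)\ge n(s)$ be the supremum of the averages $\int\vartheta n$ over all triangular functions $\vartheta$ of unit integral with apex at $s$. The second divided difference of $f$ at the three corners of $\vartheta$ is $\frac12(1-\lambda^{-1}\int\vartheta n)$. Triangles that extend beyond $[-2,2]$ give averages at most $2\nu\le\lambda$. The contact set is therefore $\{h\le\lambda\}$.

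Let $H$ be the uncentered Hardy-Littlewood maximal function of $(\sqrt n)'$, so that $\|H\|_2\le C\|(\sqrt n)'\|_2$~\cite{stein}. Translate a triangle with base $[s_-,s_+]$ and apex $s$. The derivative of its average is $2(n_+-n_-)/(s_+-s_-)$, where $n_\pm$ are the means of $n$ between $s$ and $s_\pm$. Both means are values taken by $n$ on the base. Both are at most $4h(s)$, by comparison with the symmetric triangle of half-width $2|s_\pm-s|$. It follows that
\[
|n_+-n_-|\le4\sqrt h\,(s_+-s_-)H .
\]
Taking the supremum over the shapes of the triangle, we find that $h$ is absolutely continuous with $|h'|\le8\sqrt h\,H$. Also $|n'|\le2\sqrt h\,H$.

Now average over $\lambda$ with the probability measure $d\lambda/(\Lambda\lambda)$, where $\Lambda=\ln(\lambda_1/\lambda_0)$. Denote the averages of $Z_\lambda$ and $b_\lambda$ by $Z[n]$ and $b$, and put $\beta=1+b''$. With $\hat h=\min\{\max\{h,\lambda_0\},\lambda_1\}$ we have
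\[
\Lambda\beta=\ln(\lambda_1/\hat h)-n\,(1/\hat h-1/\lambda_1).
\]
Thus $\beta\in H^1$ and $\Lambda|\beta'|\le(|n'|+|h'|)/\max\{h,\lambda_0\}$. Collecting these facts,
\begin{equation}
0\le\beta\le1,\qquad\beta n\le\lambda_1,\qquad
\sup(|b|+|b'|)+\int b''^2\le\frac{C\nu}{\lambda_0},\qquad
\int|\beta'n'|\le\frac C\Lambda\|(\sqrt n)'\|_2^2 .
\label{oneD}
\end{equation}

The third step is the virial inequality for one cell. Let $Q$ be a cube of half-side $l\le1$, and let $m(t)=\int_Q\rho$. Let $\chi=\zeta^2$, where $\zeta$ is smooth, supported in $Q$, and $|\nabla^p\zeta|\le Cl^{-p}$ for $p\le3$. We claim that for each $\eta>0$ there are constants $\delta$ and $C_\eta$ with the following property. On any time interval where $m\le\delta l$, there is a continuous function ${\cal Z}(t)$ such that
\begin{equation}
0\le{\cal Z}\le C_\eta\,l\,m^2,\qquad
\ddot{\cal Z}\ge\int\chi\big(\tfrac32\rho^2-|\nabla\psi|^2\big)-\eta\int_Qq-C_\eta\frac{m^2}{l^3}
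\label{cell}
\end{equation}
in the sense of distributions.

By rescaling we may take $Q=[-1,1]^3$. Put $k=\int_Qq$. For $i=1,2,3$ let $n_i(s)$ be the integral of $\chi\rho$ over the plane $x_i=s$, and let $b_i,\beta_i$ be the corresponding weights. Define
\[
{\cal Z}=\sum_iZ[n_i].
\]
The first part of Eq.~(\ref{cell}) is then immediate. Let $\tilde n_i(s)$ and $\tilde p_i(s)$ be the integrals of $\rho$ and $|\nabla\rho|$ over the section $x_i=s$ of $Q$. The Cauchy-Schwarz inequality and the fundamental theorem of calculus give
\begin{equation}
\sup\tilde n_i+\|\tilde p_i\|_2+\|n_i'\|_2+\|(\sqrt{n_i})'\|_2^2\le C(m+k).
\label{slices}
\end{equation}

Fix a time $t_1$, and freeze the weight $a=\chi\sum_ib_i(x_i)$ at that time. The maximizers at $t_1$ are admissible in Eq.~(\ref{Z}) at all other times, so
\[
{\cal Z}(t)\ge{\cal Z}(t_1)+\int a\,[\rho(t)-\rho(t_1)].
\]
The right side is twice continuously differentiable and obeys Eq.~(\ref{virial}). This follows by smoothing $b_i\in H^3$ and using Eq.~(\ref{slices}). It therefore suffices to bound ${\cal F}[a]$ at $t_1$ from below by the right side of Eq.~(\ref{cell}). Indeed, after subtracting from ${\cal Z}$ a second primitive of that continuous right side, we obtain a function with nonnegative lower second symmetric derivative, and such a function is convex. There are two cases.

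Suppose first that $k\le m$. For small $\delta$, Eq.~(\ref{slices}) gives $\sup n_i\le Cm\le\lambda_0$. Hence $b_i''$ equals $-n_i$ times the average of $1/\lambda$. Then $b_i$, $b_i'$, $b_i''$ and $\|b_i'''\|_2$ are bounded by $Cm/\lambda_0$, and so $|{\cal F}[a]|\le Cm^2/\lambda_0$. Also $\int\chi\rho^2\le Cm^2$ by the Sobolev inequality on $Q$. The desired bound follows.

Suppose next that $m<k$. In the first two terms of ${\cal F}[a]$, the parts with no derivative on $\chi$ sum to
\begin{equation}
\int\chi\big(\tfrac32\rho^2-|\nabla\psi|^2\big)+\sum_i\int\chi\beta_i\big(|\partial_i\psi|^2-\tfrac12\rho^2\big).
\label{lead}
\end{equation}
The remaining parts of these terms, and the trap term, are at most $C\delta k/\lambda_0$ in modulus by Eq.~(\ref{oneD}). On each plane $x_i=s$ apply the inequality $\|g\|_2\le C\|\nabla g\|_1$ to $g=\zeta\rho$. It gives
\[
\int_{x_i=s}\chi\rho^2\le Cn_i\int_{Q\cap\{x_i=s\}}|\nabla\psi|^2+C\tilde n_i^2 .
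\]
Since $\beta_in_i\le\lambda_1$ and $\int\tilde n_i^2\le Cmk$, we obtain $\int\chi\beta_i\rho^2\le C(\lambda_1+\delta)k$.

For the quantum pressure term, note that $\nabla\Delta(\chi b_i)=\chi b_i'''e_i+O(|b_i|+|b_i'|+|b_i''|)$. An integration by parts gives
\[
\int\chi b_i'''\,\partial_i\rho=\int\beta_i'n_i'\,ds+\int b_i''\,\partial_i(\rho\,\partial_i\chi).
\]
By Eqs.~(\ref{oneD}) and (\ref{slices}), the integral of $\beta_i'n_i'$ is at most $Ck/\Lambda$ in modulus. All other contributions are at most $C\|b_i\|_{H^2}\|\tilde n_i+\tilde p_i\|_2\le Ck\sqrt{\delta/\lambda_0}$. For $\delta\le\lambda_0$ we conclude that
\[
{\cal F}[a]\ge\int\chi\big(\tfrac32\rho^2-|\nabla\psi|^2\big)-C\big(\lambda_1+\Lambda^{-1}+\sqrt{\delta/\lambda_0}\big)k .
\]
Choosing $\lambda_1$ small, then $\Lambda$ large, and then $\delta$ small proves Eq.~(\ref{cell}).

The last step is the choice of cells. Let $A\ge1$ and $R=A\sqrt r$, with $r$ so small that $20r\le R\le1$. Suppose, contrary to Eq.~(\ref{main}), that
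\begin{equation}
\mu_*(B(x,l))\le\epsilon l\qquad\text{for all $x$ and all }r\le l\le2R .
\label{dilute}
\end{equation}
Take $\tau\le r^2$, and assume for the moment that
\begin{equation}
\Theta\le\epsilon R^3/100 .
\label{boot}
\end{equation}
Let $\Omega$ be the union of all open balls $B$ with $\Theta(B)>\epsilon|B|$. Vitali's covering lemma gives $|\Omega|\le27\Theta/\epsilon$. The distance $d(x)$ from $x$ to the complement of $\Omega$ is therefore at most $R/2$. A ball not contained in $\Omega$ has $\Theta(B)\le\epsilon|B|$. Thus Eq.~(\ref{transport}) with $t'=t_*$ and Eq.~(\ref{dilute}) yield
\begin{equation}
\sup_{t\in J}\int_{B(x,l)}\rho(t)\le C\epsilon l\qquad\text{for }\max\{r,d(x)\}\le l\le R .
\label{light}
\end{equation}

We use a Whitney covering~\cite{stein} with radius function $r+d(x)/10$. Choose a maximal family of balls $B_j=B(x_j,r_j)$, with $r_j=r+d(x_j)/10$, such that the balls $\frac18B_j$ are disjoint. The radius function has Lipschitz constant $1/10$. Hence the balls $\frac12B_j$ cover space and the balls $4B_j$ have bounded overlap. There are thus functions $\zeta_j$ supported in $B_j$, with the derivative bounds required above and with $\sum_j\zeta_j^2=1$. Let $Q_j\subset2B_j$ be the cube circumscribed about $B_j$. Taking $l=10r_j$ in Eq.~(\ref{light}), we get
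\[
m_j\equiv\sup_{t\in J}\int_{Q_j}\rho(t)\le C\epsilon r_j .
\]
If $C\epsilon\le\delta$, then Eq.~(\ref{cell}) holds in every cell throughout the window.

Integrate Eq.~(\ref{cell}) against $G$. The left side is at most $2\sup{\cal Z}$, because $\ddot G$ consists of two unit point masses at the ends and a negative one in the middle. (One first ends the window before $t_*$, and then passes to the limit using Eq.~(\ref{basic}).) Sum over $j$, and use Eq.~(\ref{gain}), the bound $\int\rho|\nabla V|^2\le C_\psi$, and $\int G\le\tau^2\le r_j^4$. The result is
\[
\tfrac14\Theta\le C\eta\,\Theta+C_\eta\sum_jr_jm_j^2+C_\psi\tau^2 .
\]
We fix $\eta$ so that $C\eta\le\frac18$. Then $\delta$ and $C_\eta$ are absolute constants, and
\begin{equation}
\Theta\le C\sum_jr_jm_j^2+C_\psi\tau^2 .
\label{sum}
\end{equation}

For the cells with $d(x_j)>r$, the disjoint balls $\frac18B_j$ lie in $\Omega$. These cells contribute at most $C\epsilon^2|\Omega|\le C\epsilon\Theta$ to the sum.

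The other cells have $r\le r_j\le1.1r$ and $\Theta(4B_j)\le C\epsilon r^3$. Choose a time $t_0$ in the middle third of $J$ with $\tau^2\int q(t_0)\le9\Theta$. By Eq.~(\ref{transport}) with $B=2B_j$ and $t'=t_0$, these cells contribute at most $CS+C\epsilon\Theta$, where
\[
S=r\sum_{d(x_j)\le r}\Big(\int_{4B_j}\rho(t_0)\Big)^2 .
\]
For a sufficiently small absolute $\epsilon$, Eq.~(\ref{sum}) therefore becomes
\begin{equation}
\Theta\le CS+C_\psi\tau^2 .
\label{closed}
\end{equation}

By Eq.~(\ref{light}), $S\le C\epsilon Mr^2$. Hence $\Theta\le C_\psi r^2$, which for small $r$ is less than half of the right side of Eq.~(\ref{boot}). Since $\Theta$ is continuous in $\tau$ and tends to zero with it, Eq.~(\ref{boot}) holds for all $\tau\le r^2$. We now set $\tau=r^2$.

It remains to estimate $S$ more sharply, for which we use Hedberg's argument~\cite{hedberg}. Let $\bar\rho(z,l)$ be the mean of $\rho(t_0)$ over $B(z,l)$. Let $D^{6/5}$ be the maximal function of $|\nabla\psi(t_0)|^{6/5}$, so that $\|D\|_2\le C\|\nabla\psi(t_0)\|_2$. Take $z\in\frac18B_j$ with $d(x_j)\le r$. Then $4B_j\subset B(z,5r)$ and $d(z)\le2r$. The Sobolev-Poincar\'e inequality, summed over dyadic radii, and Eq.~(\ref{light}) give
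\[
\bar\rho(z,5r)\le Cl^2D(z)^2+2\bar\rho(z,l),\qquad\bar\rho(z,l)\le C\epsilon/l^2\qquad(5r\le l\le R).
\]
Choose $l^2=\sqrt\epsilon/D(z)$. If this $l$ is below $5r$, use the second inequality at $5r$ instead. If it is above $R$, use the first at $R$. In all cases
\[
\bar\rho(z,5r)\le C\sqrt\epsilon\,D(z)+2\bar\rho(z,R).
\]
Square this and integrate over the disjoint balls $\frac18B_j$. Since $\bar\rho(z,R)\le C\epsilon/R^2$ there, and $\int\bar\rho(z,R)\,dz=M$, we find
\[
S\le C\epsilon r^4\big(\|\nabla\psi(t_0)\|_2^2+M/R^2\big)\le C\epsilon\Theta+CMr^3/A^2 .
\]
After a last reduction of $\epsilon$, Eq.~(\ref{closed}) gives
\[
\Theta\le CMr^3/A^2+C_\psi r^4 .
\]
But the third bound in Eq.~(\ref{basic}) gives $\Theta\ge r^3/C_\psi$, with a constant independent of $A$ and $r$. For $A$ large and $r$ small this is a contradiction. Statement (A) is proved.

For a spherically symmetric solution, the case treated in~\cite{rvt}, the small balls can be centered at the origin, at the cost of an absolute factor in $\epsilon$. If $|x|\le2l$ in Eq.~(\ref{main}), use $B(0,3l)$. Otherwise $B(0,2|x|)$ contains at least $|x|^2/Cl^2$ disjoint rotated copies of $B(x,l)$. Its mass is then at least $\epsilon|x|^2/Cl\ge\epsilon|x|/C$. The bound by $M$ forces $|x|\to0$ as $l\to0$.

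We turn to (B) and (C), and may assume that $L$ is finite. Bounds on a limiting measure in terms of a blow-up rate have been obtained for fluids by Leslie and Shvydkoy~\cite{ls}. Here they follow from optimal transport. The velocity $v={\rm Im}(\bar\psi\nabla\psi)/\rho$ obeys the continuity equation, and $\int\rho|v|^2\le\|\nabla\psi\|_2^2$. The quadratic Wasserstein distance between two times is at most the time integral of $(\int\rho|v|^2)^{1/2}$~\cite{ags}. Hence there is a measure $\pi_t(x,y)$ with marginals $\rho(t)$ and $\mu_*$ such that
\begin{equation}
\int|x-y|^2d\pi_t\le L(t)^2 .
\label{plan}
\end{equation}
Let $\rho_j$ be the part of $\rho(t)$ that $\pi_t$ sends to the $j$th point mass, and let $I_j$ be its second moment about that point. Then $\int\rho_j=\mu_j$, $\sum_j\rho_j\le\rho$ and $\sum_jI_j\le L^2$.

Among nonnegative densities $g$ of mass $\mu$ and second moment $I$, the integral $\int g^2$ is least for the parabola
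\begin{equation}
g_0=\frac{15\mu}{8\pi\sigma^3}\Big(1-\frac{|x|^2}{\sigma^2}\Big)_+,\qquad\sigma^2=\frac{7I}{3\mu}.
\label{parabola}
\end{equation}
Indeed, $\int g^2-\int g_0^2\ge2\int g_0(g-g_0)$. Removing the positive part in the first factor can only lower the last integral, and makes it vanish by the two constraints. The minimum is $c_1\mu^{7/2}I^{-3/2}$, with $c_1=\frac{15}{14\pi}(\frac37)^{3/2}$.

Put $\Sigma=\sum_j\mu_j^{7/5}$, summed over any finite set of point masses. H\"older's inequality gives
\[
\int\rho^2\ge c_1\sum_j\mu_j^{7/2}I_j^{-3/2}\ge c_1\Sigma^{5/2}L^{-3}.
\]
By conservation of energy and Eq.~(\ref{basic}), $\dot L^2=\|\nabla\psi\|_2^2=(1+o(1))\int\rho^2$. Therefore
\[
-\frac{d}{dt}L^{5/2}\ge\big(\tfrac52+o(1)\big)c_1^{1/2}\Sigma^{5/4}.
\]
Integration from $t$ to $t_*$ proves Eq.~(\ref{atoms}), since $(25c_1/4)^{2/5}=\kappa$.

For (C), let $\mu=\mu_*(B(x,l))>0$. Choose $t$ so that $(t_*-t)^{2-2\gamma}$ is a fixed multiple of $\mu l^2$, small enough that $L(t)^2\le\mu l^2/2$. By Eq.~(\ref{plan}), the ball $B(x,2l)$ has mass at least $\mu/2$ at time $t$. Thus
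\[
\frac{\mu^2}{l^3}\le C\int\rho(t)^2\le C_\psi(t_*-t)^{-2\gamma}\le C_\psi(\mu l^2)^{-\gamma/(1-\gamma)},
\]
which is Eq.~(\ref{upper}).

The constant $\kappa$ is that of the quasiclassical collapse of~\cite{zk}. Take the density in Eq.~(\ref{parabola}) with $v=\dot\sigma x/\sigma$ and $\dot\sigma^2=5\mu/2\pi\sigma^3$. It solves the fluid equations without the trap and the quantum pressure. It gives equality in Eq.~(\ref{atoms}) when $\|\nabla\psi\|_2^2$ is read as $\int\rho|v|^2$. The width of the Gaussian trial function of~\cite{rvt} also shrinks as $(t_*-t)^{2/5}$, so that $\gamma=\frac35$ in that model. The trial function thus has built into it the slowest rate at which $N_e$ can be nonzero.

In summary, every collapse described by the three-dimensional GP equation gathers at least $\epsilon l/4\pi|a_s|$ atoms in some balls of arbitrarily small radius $l$, with one constant $\epsilon$ for all traps, atom numbers and initial states. The weak-collapse law of~\cite{zk} is in this sense a lower bound for all collapses. A nonzero fraction falling into a point, such as the value $0.7$, requires the much faster rate in Eq.~(\ref{atoms}). At the self-similar rate that fraction is exactly zero. We have not evaluated $\epsilon$, and without symmetry the center of the ball in Eq.~(\ref{main}) may depend on its radius. Nor do our results decide which rate a given initial state selects.

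\end{document}
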